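\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\Bpinf}{B_{p,\infty}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
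\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}

\title[Brauer classes in depth zero]{Brauer classes of depth-zero representations from one Dirichlet character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu proved that, for a depth-zero supercuspidal representation of $\GL_n(K)$ with algebraic central character, the Brauer classes of the Jacquet--Langlands transfer and of the normalized Langlands parameter add up to $n-1$ times the class of the quaternion algebra $\Bpinf$. Here $K$ is a finite extension of $\Q_p$. We give a short proof. For even $n$, the sum descends to a cyclic algebra over $\Q$ attached to an odd Dirichlet character of prime-power conductor. Its invariants at $p$ and $\infty$ are visibly $1/2$, and only one other invariant can be nonzero, so reciprocity identifies it with $\Bpinf$. No ramified norm residue symbol is computed. We also shorten the proof of Xu's second theorem, on simple supercuspidal representations with unequal Schur indices.
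\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Why should a quaternion algebra over $\Q$ relate the rationality of a representation of a $p$-adic division algebra to that of its Langlands parameter? Let $K/\Q_p$ be finite, with residue field of order $q=p^f$, and let $D$ be the central division algebra over $K$ of invariant $1/n$. A supercuspidal representation $\pi$ of $\GL_n(K)$ determines a representation $\rho=\JL(\pi)$ of $D^\times$ and a normalized parameter
\[
 \tau=\varphi_\pi\otimes|\cdot|^{-(n-1)/2}.
\]
If the central character $\omega_\pi$ has algebraic values, then $\rho$ and $\tau$ have classes in the Brauer group of the field of rationality $F=\Q(\pi)$. Xu \cite{Xu26} conjectured that
\begin{equation}\label{eq:sum}
 o_F(\rho)+o_F(\tau)=(n-1)\res_{F/\Q}[\Bpinf],
\end{equation}
where $\Bpinf$ is the rational quaternion algebra with ramification set $\{p,\infty\}$, and proved this when $\pi$ has depth zero.

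We reprove that theorem. Xu reduces the sum to a cyclic algebra over a subfield of a cyclotomic field and determines its invariants place by place. The difficult places are those at which the cyclotomic extension ramifies. We replace this algebra by one that is defined over $\Q$ and has a single difficult place. The invariant there is then forced by the others.

\subsection{Fields of rationality and Brauer classes}

We use the definitions of \cite[\S3]{Su23} and \cite[\S1.1]{Xu26}.

\begin{definition}
For a complex representation $r$, let $\Q(r)$ be the fixed field of the group $\{\sigma\in\Aut(\C):r^\sigma\cong r\}$. If $r$ is irreducible of finite dimension and $F=\Q(r)$, let $A_r$ be the $F$-span of its image. The \emph{Brauer class} of $r$ is $o_F(r)=[A_r]\in\Br(F)$, and the \emph{Schur index} of $r$ is the index of $A_r$.
\end{definition}

Recall that $A_r$ is central simple of degree $\dim r$, and that it splits exactly when $r$ has a model over $F$ (see \cite[Lemma~3.0.7]{Su23}). Both $\pi\mapsto\rho$ and $\pi\mapsto\tau$ are injective and $\Aut(\C)$-equivariant \cite[remark after Th\'eor\`eme~2.1.2, and Fait~2.2.3]{Dat07}, so
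\begin{equation}\label{eq:fields}
 \Q(\pi)=\Q(\rho)=\Q(\tau).
\end{equation}

\subsection{History}

Prasad and Ramakrishnan compared the signs of self-dual representations of $D^\times$ and of their parameters, and proposed a relation between the two Brauer classes \cite[\S6]{PR12}. Suzuki pointed out that one should add the classes, and studied the sum away from $p$ through the cohomology of the Lubin--Tate tower \cite{Su23}. Xu formulated \eqref{eq:sum}, proved the two theorems below, and deduced counterexamples to the conjecture of Prasad and Ramakrishnan \cite{Xu26}. We know of no other proof of either theorem.

\subsection{Results}\label{subsec:results}

For a $p$-adic field $k$, let $a_k\colon W_k\to k^\times$ be the reciprocity map that sends geometric Frobenius elements to uniformizers. Fix a geometric Frobenius element $s\in W_K$, so that $|s|=q^{-1}$, and put $\varpi=a_K(s)$. Let $K_n\subset D$ be unramified of degree $n$ over $K$, and choose $\Pi\in D$ with $\Pi^n=\varpi$ that acts on $K_n$, by $x\mapsto\Pi x\Pi^{-1}$, as the arithmetic Frobenius. Write $U_D^1=1+\Pi\OO_D$.

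Let $\theta$ be a character of $\F_{q^n}^\times$ such that $\theta,\theta^q,\dots,\theta^{q^{n-1}}$ are distinct. If $m$ is its order, then $q$ has order $n$ modulo $m$. We inflate $\theta$ to $\OO_{K_n}^\times$, and then to the inertia group $I_K$ by $a_{K_n}$. For $z\in\Qbar^\times$, extend $\theta$ to a character $\xi_z$ of $K_n^\times U_D^1/U_D^1$ and to a character $\mu_z$ of $W_{K_n}$ by
\[
 \xi_z(\varpi)=z,\qquad \mu_z(s^n)=(-1)^{n-1}z,
\]
and put
\[
 \rho_z=\Ind_{K_n^\times U_D^1}^{D^\times}\xi_z,\qquad
 \tau_z=\bigl(\Ind_{W_{K_n}}^{W_K}\mu_z\bigr)\otimes|\cdot|^{-(n-1)/2}.
\]
Let $E$ be the subfield of $\Q(\zeta_m)$ fixed by $\zeta_m\mapsto\zeta_m^q$, and let $E_z=E(z)$.

\begin{introtheorem}[Xu {\cite[\S1.4 and Corollary~3.15]{Xu26}}]\label{thm:A}
Let $n\ge1$. Identity \eqref{eq:sum} holds for all depth-zero supercuspidal representations of $\GL_n(K)$ with algebraic-valued central character. More precisely, the pairs $(\rho,\tau)$ attached to them are the pairs $(\rho_z,\tau_z)$, and these have the following properties.
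\begin{enumerate}
\item[(i)] $\Q(\rho_z)=\Q(\tau_z)=E_z$, and $o_{E_z}(\rho_z)+o_{E_z}(\tau_z)=(n-1)\res_{E_z/\Q}[\Bpinf]$.
\item[(ii)] At a place $v\mid p$ of $E_z$ where $z$ is a unit, the invariants of $o_{E_z}(\rho_z)$ and $o_{E_z}(\tau_z)$ are $0$ and $\frac{n-1}2[E_{z,v}:\Q_p]$.
\item[(iii)] The Schur index of $\rho_1$ is $1$. That of $\tau_1$ is $1$ if $n$ is odd, or if $n$ and $f$ are even and $E$ is totally imaginary, and it is $2$ in all other cases.
\end{enumerate}
\end{introtheorem}

Xu's second theorem is independent of the first. We include it because the lemma that computes our image algebras applies to it as well.

\begin{introtheorem}[Xu {\cite[Theorem~4.5]{Xu26}}]\label{thm:B}
Let $p\equiv3\pmod4$ with $p\ge7$, let $n=p-1$, and let $K/\Q_p$ be unramified of degree $n$. Some simple supercuspidal representation $\pi$ of $\GL_n(K)$, not self-dual and with $\omega_\pi$ of finite order, has the following properties. Its field of rationality is $F=\Q(\zeta_n)$. For a suitable labelling $v_j$, $j\in(\Z/n\Z)^\times$, of the places of $F$ above $p$,
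\[
 \inv_{v_j}o_F(\rho)=\frac jn,\qquad \inv_{v_j}o_F(\tau)=-\frac jn-\frac12,
\]
and all other invariants vanish. The Schur indices are $n$ and $n/2$, and \eqref{eq:sum} holds.
\end{introtheorem}

\subsection{Method}

The presentation of the two classes by cyclic algebras, and the cancellation of $z$ in their sum, are Xu's ideas \cite[\S3.2 and \S3.4]{Xu26}. Like Xu, we take the explicit form of the correspondences from Bushnell and Henniart \cite{BH11}. We obtain irreducibility, the field of rationality and the image algebra in one step, from the fact that a homomorphism out of a simple algebra is injective (Lemma~\ref{lem:two}).

The new step is Proposition~\ref{prop:key}. For even $n$ the class to be computed is killed by $2$, so we may multiply it by an odd integer. This allows us to replace $m$ by a power of one prime $\ell$, and then to descend to $\Q$ by a Dirichlet character, which we are free to take odd. The argument replaces \cite[Theorem~3.8 and Lemma~3.9]{Xu26}, that is, the analysis of decomposition groups at each kind of place of $E$, the congruence at the primes dividing $m$, and the use of explicit local reciprocity at those primes. Recovering one invariant from all the others is a classical device. It is familiar from the presentations of $\Bpinf$ with an auxiliary prime (compare \cite[Proposition~5.1]{Piz80}), and Suzuki uses it for the total above $p$ \cite[(4.0.6)]{Su23}.

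We do not address \eqref{eq:sum} in positive depth beyond Theorem~\ref{thm:B}.

\subsection{Organization}

Section~\ref{sec:cyclic} recalls textbook facts on cyclic algebras and proves Lemma~\ref{lem:two}. Section~\ref{sec:depth-zero} proves Theorem~\ref{thm:A}. Section~\ref{sec:family}, which is not needed for Theorem~\ref{thm:A}, proves Theorem~\ref{thm:B}. No result of \cite{Xu26} is used in the proofs.

\section{Cyclic algebras and sign conventions}\label{sec:cyclic}

\subsection{Symbols and local invariants}

Let $F$ be a field of characteristic zero, with absolute Galois group $G_F$. A continuous character $\chi\colon G_F\to\Q/\Z$ and an element $b\in F^\times$ define a class $(\chi,b)_F\in\Br(F)$. This symbol is additive in $\chi$, turns products in $b$ into sums, and commutes with extension of $F$ \cite[XIV, \S1]{Ser79}. We need three standard facts.

\begin{enumerate}
\item[(C1)] Let $L/E$ be cyclic of degree $n$ with generator $\gamma$, and let $\chi$ be the character of $\Gal(L/E)$ with $\chi(\gamma)=1/n$. For every field $F\supseteq E$ and every $b\in F^\times$, the algebra
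\[
 \mathcal C=\bigoplus_{0\le i<n}(L\otimes_EF)\,u^i,\qquad ux=\gamma(x)u\quad(x\in L),\qquad u^n=b,
\]
is central simple over $F$ of degree $n$, with class $(\chi,b)_F$ \cite[\S1.5.7]{Poo17}. This includes the case in which $L\otimes_EF$ is a product of $h>1$ fields. (Then $u$ permutes the $h$ primitive idempotents cyclically, so $\mathcal C$ is a matrix algebra over the usual cyclic algebra $(LF/F,\gamma^h,b)$, and $\chi(\gamma^h)=1/[LF:F]$.)
\item[(C2)] Over a nonarchimedean local field with normalized valuation $v$ and arithmetic Frobenius $\Frob$, an \emph{unramified} $\chi$ gives $\inv(\chi,b)=v(b)\chi(\Frob)$ \cite[XIV, \S1]{Ser79}. Over $\R$, the invariant is $1/2$ if $\chi\ne0$ and $b<0$, and it is $0$ otherwise.
\item[(C3)] A Brauer class over a number field is determined by its local invariants, their sum is zero, and its index is the least common multiple of their orders. Restriction to a finite extension multiplies each invariant by the local degree \cite[\S1.5]{Poo17}.
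\end{enumerate}

\subsection{Representations generated by two operators}\label{subsec:two}

Let $m$ and $c$ be coprime positive integers, let $n$ be the order of $c$ modulo $m$, and let $\zeta$ be a primitive $m$-th root of unity. Put
\[
 L=\Q(\zeta),\qquad \gamma\colon\zeta\mapsto\zeta^c,\qquad E=L^{\langle\gamma\rangle},
\]
and let $\chi$ be the character of $\Gal(L/E)$ with $\chi(\gamma)=1/n$.

\begin{lemma}\label{lem:two}
Let $r$ be a representation on an $n$-dimensional complex vector space $V$. Suppose that its image is generated by operators $T$ and $U$, where $T$ has the eigenvalues $\zeta,\zeta^c,\dots,\zeta^{c^{n-1}}$ and
\[
 UTU^{-1}=T^c,\qquad U^n=b\in\Qbar^\times.
\]
Then $r$ is irreducible, its field of rationality is $F=E(b)$, and $o_F(r)=(\chi,b)_F$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $T$ is the minimal polynomial of $\zeta$ over $E$. Hence $\zeta\mapsto T$ and $u\mapsto U$ define a homomorphism of $F$-algebras from the algebra $\mathcal C$ of (C1) to $\End(V)$. Since $\mathcal C$ is simple, this identifies $\mathcal C$ with the $F$-span of the image of $r$.

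It also makes $V$ an $n$-dimensional module over $\mathcal C\otimes_F\C\cong M_n(\C)$. Such a module is simple and unique up to isomorphism. So $r$ is irreducible, and $r^\sigma\cong r$ whenever $\sigma\in\Aut(\C)$ fixes $F$. Conversely, if $r^\sigma\cong r$, then $\sigma$ fixes $b$ and permutes the eigenvalues of $T$, so it fixes $E(b)$. Thus $\Q(r)=F$ and $A_r\cong\mathcal C$.
\end{proof}

\section{Representations of depth zero}\label{sec:depth-zero}

We keep the notation of \S\ref{subsec:results}, and we use \S\ref{subsec:two} with $c=q$. Put
\[
 a=(-1)^{n-1}q^{n(n-1)/2}.
\]

\subsection{The two image algebras}

\begin{proposition}[cf.~{\cite[Proposition~3.7]{Xu26}}]\label{prop:classes}
The representations $\rho_z$ and $\tau_z$ are irreducible with field of rationality $E_z$, and
\[
 o_{E_z}(\rho_z)=(\chi,z)_{E_z},\qquad o_{E_z}(\tau_z)=-(\chi,az)_{E_z}.
\]
\end{proposition}

\begin{proof}
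Let $t\in K_n$ be a root of unity of order $q^n-1$, and put $\zeta=\theta(t)$. The group $D^\times$ is generated by $t$, $\Pi$ and the normal subgroup $U_D^1$, which acts trivially on $\rho_z$. Since $\Pi t\Pi^{-1}=t^q$, the eigenvalues of $t$ on the $n$ lines of the induced representation are the $\zeta^{q^i}$. So Lemma~\ref{lem:two} applies with $T=\rho_z(t)$, $U=\rho_z(\Pi)$ and $b=z$.

The group $W_K$ is generated by $I_K$ and $s$, and $\theta(s^{-1}ws)=\theta(w)^q$ for $w\in I_K$. Hence $I_K$ acts on the $n$ lines of $\tau_z$ by the characters $\theta^{q^i}$, and its image is generated by $T=\tau_z(w)$ for any $w$ with $\theta(w)=\zeta$. The element $s^n$ acts on each line by $\mu_z(s^n)\,q^{n(n-1)/2}=az$. So the lemma applies with $U=\tau_z(s^{-1})$ and $b=(az)^{-1}$.
\end{proof}

\subsection{The quaternion class}

\begin{proposition}\label{prop:key}
We have $(\chi,a)_E=(n-1)\res_{E/\Q}[\Bpinf]$.
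\end{proposition}

\begin{proof}
Recall that $n\chi=0$. If $n$ is odd, then $a$ is the $n$-th power of a rational number, and both sides vanish. Let $n$ be even. Then $a^2=(q^{n-1})^n$, so $2(\chi,a)_E=0$.

The integer $n$ is the least common multiple of the orders of $q$ modulo the prime powers dividing $m$. So modulo one of them, say $\ell^k$, the order $d$ of $q$ is such that $n/d$ is odd. In particular $d$ is even and $\ell^k>2$. There is a character
\[
 \psi\colon(\Z/\ell^k\Z)^\times\to\Q/\Z\qquad\text{with}\qquad \psi(q)=\frac1d,\quad \psi(-1)=\frac12.
\]
Indeed, if $-1\in\langle q\rangle$, then $-1=q^{d/2}$ and the first condition implies the second. Otherwise $\langle q,-1\rangle=\langle q\rangle\times\langle-1\rangle$, and the two conditions are independent. In both cases the character of $\langle q,-1\rangle$ extends to the whole group.

Regard $\psi$ as a character of $G_\Q$ through $\Gal(\Q(\zeta_{\ell^k})/\Q)$. Its restriction to $G_E$ factors through $\Gal(L/E)$ and sends $\gamma$ to $1/d$, so it is $(n/d)\chi$. As $n/d$ is odd,
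\[
 \res_{E/\Q}(\psi,a)_\Q=\frac nd\,(\chi,a)_E=(\chi,a)_E.
\]

It remains to see that $(\psi,a)_\Q=[\Bpinf]$. The character $\psi$ is unramified at the primes other than $\ell$, and $\ell\neq p$. By (C2), the invariant is $0$ at each prime other than $p$ and $\ell$, and at $p$ it is
\[
 v_p(a)\,\psi(p)=\frac{n(n-1)}2\,\psi(q)=\frac nd\cdot\frac{n-1}2=\frac12\qquad\text{in }\Q/\Z.
\]
At $\infty$ it is $1/2$, because $a<0$ and $\psi(-1)\ne0$. The invariants sum to zero, so the one at $\ell$ vanishes.
\end{proof}

\begin{example}
For $q=5$ and $m=8$, the case of \cite[Example~1.5]{Xu26}, we have $n=2$, $a=-5$ and $E=\Q(i)$. The character $\psi$ is that of $\Q(\sqrt{-2})$, and $(\psi,a)_\Q$ is the class of the quaternion algebra $(-2,-5)_\Q\cong B_{5,\infty}$. The proof never examines the prime $2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of parts \textup{(i)--(iii)}]
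By Proposition~\ref{prop:classes}, the fields of rationality are $E_z$ and the sum of the two classes is $-(\chi,a)_{E_z}$. Proposition~\ref{prop:key} now gives (i), since $2[\Bpinf]=0$.

The character $\chi$ is unramified above $p$, because $p\nmid m$. So $(\chi,z)_{E_z}$ has invariant $0$ at a place $v\mid p$ where $z$ is a unit, by (C2). The other invariant in (ii) follows from (i) and (C3).

For $z=1$ the two classes are $0$ and $(n-1)\res_{E/\Q}[\Bpinf]$. This proves (iii) for odd $n$. For even $n$, the index of $\tau_1$ is that of $\Bpinf\otimes_\Q E$. It is $1$ if $E$ is totally imaginary and its local degrees above $p$ are even, and it is $2$ otherwise. If $e$ is the order of $p$ modulo $m$, these local degrees equal $[\langle p\rangle:\langle p^f\rangle]=\gcd(e,f)$. Since $n$ divides $e$, they have the parity of $f$.
\end{proof}

To pass to $\GL_n(K)$ we use the description of the two correspondences in depth zero.

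\begin{theorem}[Bushnell and Henniart {\cite[\S1 and 6.3, Corollary~1]{BH11}}]\label{thm:BH}
The depth-zero supercuspidal representations $\pi$ of $\GL_n(K)$ are parametrized by the $\Gal(K_n/K)$-orbits of length $n$ of tamely ramified characters $\xi$ of $K_n^\times$, in such a way that
\[
 \JL(\pi)\cong\Ind_{K_n^\times U_D^1}^{D^\times}\xi,\qquad
 \varphi_\pi\cong\Ind_{W_{K_n}}^{W_K}\bigl((\eta^{n-1}\xi)\circ a_{K_n}\bigr).
\]
Here $\xi$ is extended trivially to $U_D^1$, and $\eta$ is the unramified quadratic character of $K_n^\times$.
\end{theorem}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Giving $\xi$ amounts to giving its restriction $\theta$ to the units and the number $z=\xi(\varpi)=\omega_\pi(\varpi)$. The character $\omega_\pi$ has algebraic values exactly when $z\in\Qbar^\times$, and then $\JL(\pi)\cong\rho_z$. The character $\mu$ that induces $\varphi_\pi$ agrees with $\theta$ on $I_K$. Since $s$ permutes the $n$ lines of $\varphi_\pi$ cyclically and $\det\varphi_\pi=\omega_\pi\circ a_K$, we have
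\[
 (-1)^{n-1}\mu(s^n)=\det\varphi_\pi(s)=z.
\]
So $\mu=\mu_z$ and $\tau\cong\tau_z$. By \eqref{eq:fields}, $\Q(\pi)=E_z$, and part (i) is \eqref{eq:sum}.
\end{proof}

\section{A family with unbounded unequal indices}\label{sec:family}

Let $p$, $n$ and $K$ be as in Theorem~\ref{thm:B}. We use Xu's representation and arrive at Xu's two cyclic algebras \cite[\S4.2]{Xu26}. Induction in stages replaces the construction of a corner of $A_\rho$, and the value of the rectifier is not needed. The determinant argument for $\tau$ appears in \cite[Remark~4.9]{Xu26} as an explanation of a sign.

Let $\beta$ generate $\mu_{q-1}\subset K^\times$, and let $\lambda$ be the character of $\mu_{q-1}$ with $\lambda(\beta)=\zeta_n$. The element $\kappa=\beta^{(q-1)/n}$ generates $\mu_{p-1}$, and we also view it as a primitive root modulo $p$. We have $\lambda(\kappa)=1$, because $(q-1)/n=1+p+\dots+p^{n-1}\equiv0\pmod n$. Fix an additive character $\psi_K$ of $K$ that equals $x\mapsto\zeta_p^{\Tr_{\F_q/\F_p}\bar x}$ on $\OO_K$. Put $J=\Pi^\Z\mu_{q-1}U_D^1$, and put $M=K(\alpha)$ with $\alpha^n=\varpi$, a cyclic extension of degree $n$.

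By \cite[\S5.1 and Proposition~5.4]{IT20}, there is a simple supercuspidal representation $\pi$ with $\rho\cong\Ind_J^{D^\times}\Theta$ and $\varphi_\pi\cong\Ind_{W_M}^{W_K}(\xi\circ a_M)$, for characters $\Theta$ of $J$ and $\xi$ of $M^\times$ such that
\begin{gather*}
 \Theta(\Pi)=-1,\qquad \Theta|_{\mu_{q-1}}=\lambda,\qquad
 \Theta(h)=\psi_K\bigl(\Trd(\Pi^{-1}(h-1))\bigr)\quad(h\in U_D^1),\\
 \xi(y)=\psi_K\bigl(\Tr_{M/K}(\alpha^{-1}(y-1))\bigr)\quad(y\in U_M^1=1+\alpha\OO_M).
\end{gather*}
Both $\Theta(U_D^1)$ and $\xi(U_M^1)$ are the group of $p$-th roots of unity. The central character is $\lambda$ on $\mu_{q-1}$ and is trivial on $\varpi$ and on $1+\varpi\OO_K$. It has order $n\ge6$, so $\pi$ is not self-dual and $\Q(\rho)$ contains $F=\Q(\zeta_n)$.

We apply \S\ref{subsec:two} with $m=p$ and $c=\kappa$. Thus $\chi$ is now the character of $\Gal(\Q(\zeta_p)/\Q)$ that sends $\kappa$ to $1/n$.

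\begin{lemma}\label{lem:family}
We have $\Q(\pi)=F$, $o_F(\rho)=(\chi,\zeta_n^{-1})_F$ and $o_F(\tau)=(\chi,-\zeta_n)_F$.
\end{lemma}

\begin{proof}
Since $(q^n-1)/(q-1)\equiv0\pmod n$, there is $d\in\mu_{q^n-1}\subset K_n$ with $d^{q-1}=\kappa^{-1}$. Then $d\Pi d^{-1}=\kappa\Pi$, so $d$ normalizes $J$, and $\Theta(dhd^{-1})=\Theta(h)^\kappa$ for $h\in U_D^1$. The group $J'=J\langle d\rangle$ contains $J$ with index $n$. Writing $d^n=\beta^i$ and raising to the power $(q-1)/n$ gives $i\equiv-1\pmod n$, so $\lambda(d^n)=\zeta_n^{-1}$.

On $\rho_0=\Ind_J^{J'}\Theta$, the image of $U_D^1$ is generated by an operator $T$ with the eigenvalues $\zeta_p^{\kappa^j}$, and $U=\rho_0(d)$ satisfies $UTU^{-1}=T^\kappa$ and $U^n=\zeta_n^{-1}$. The element $\Pi$ acts by $-1$, because $\lambda(\kappa)=1$, and $\mu_{q-1}$ acts by $\lambda$. These scalars are powers of $U^n$. So Lemma~\ref{lem:two} gives $\Q(\rho_0)=F$ and $o_F(\rho_0)=(\chi,\zeta_n^{-1})_F$. Now $\rho=\Ind_{J'}^{D^\times}\rho_0$, so $\Q(\rho)=F$ and $A_\rho\subseteq M_k(A_{\rho_0})$, where $k=[D^\times:J']$. Both algebras have degree $kn$, so they are equal. By \eqref{eq:fields}, also $\Q(\pi)=\Q(\tau)=F$.

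Choose $g\in I_K$ with $a_K(g)=\beta$. The formula for the tame symbol \cite[XIV, \S3]{Ser79}, in our geometric normalization, gives $g(\alpha)=\beta^{(q-1)/n}\alpha=\kappa\alpha$. Hence $g$ generates $\Gal(M/K)$, and $\xi(g(y))=\xi(y)^\kappa$ for $y\in U_M^1$. Choose $w\in I_M$ with $a_M(w)\in U_M^1$ and $\xi(a_M(w))=\zeta_p$. Then $T=\tau(w)$ has the eigenvalues $\zeta_p^{\kappa^j}$, and $U=\tau(g)$ satisfies $UTU^{-1}=T^\kappa$. As $U$ permutes the $n$ lines of $\tau$ cyclically, $U^n$ is the scalar
\[
 (-1)^{n-1}\det U=-\omega_\pi(\beta)=-\zeta_n.
\]
By Lemma~\ref{lem:two}, $T$ and $U$ generate an $F$-subalgebra of $A_\tau$ of degree $n$ and class $(\chi,-\zeta_n)_F$. It is all of $A_\tau$, by dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The field $F$ is totally imaginary, so by (C2) both classes have invariant $0$ away from $p$. The prime $p$ splits completely in $F$. Let $v_j$ be the place above $p$ where $\zeta_n\equiv\kappa^j$. The arithmetic Artin symbol of a unit $y\equiv\kappa^i$ of $\Z_p$ acts on $\zeta_p$ through $\kappa^{-i}$, so $\inv(\chi,y)_{\Q_p}=-i/n$ \cite[XIV, \S1 and \S7]{Ser79}. Taking $i=-j$ and $i=j+n/2$ gives the stated invariants.

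The first has order $n$. The second has order $n/2$, because $n/2$ is odd and $j+n/2$ is even and prime to $n/2$. Their sum is $1/2$, the invariant of $\res_{F/\Q}[\Bpinf]$ at $v_j$. The remaining assertions follow from (C3).
\end{proof}

\end{document}
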